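\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\Tr}{Tr}

\title{A Tight Separation between Oblivious and Adaptive Adversaries\\for Decremental Maximum Eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the cost of maintaining an approximate maximum eigenvector of a positive semidefinite matrix under updates $A\gets A-vv^\top$ chosen by an \emph{adaptive} adversary. Against an \emph{oblivious} adversary, Adil and Saranurak achieved total time near-linear in the input size $N$. They left the adaptive case open.

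We show that maintaining the vector explicitly against an adaptive adversary takes $\Omega(N^{3/2})$ total time, already for constant accuracy, and we give an algorithm that matches this up to polylogarithmic factors. The lower bound uses no hypothesis. It therefore separates the two adversaries unconditionally, for a natural problem with explicit input.

The problem stays hard when writing the output is free. Under the combinatorial BMM hypothesis, combinatorial algorithms still need $N^{3/2-o(1)}$ time. For general algorithms and $n^k$ dense updates in dimension $n$, with $k\ge2$, the optimal exponent is the rectangular matrix multiplication exponent $\omega(1,k,1)$, under the corresponding BMM hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}
The guarantees of a randomized dynamic algorithm depend on who chooses the updates. An \emph{oblivious} adversary commits to all of them in advance. An \emph{adaptive} adversary sees each answer before choosing the next update, and algorithms that withstand it are called \emph{robust}. An iterative method that feeds the answers of a data structure back into it acts as an adaptive adversary, so optimization algorithms typically need robustness.

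Robustness has often turned out to be affordable. Recent examples are $(1\pm\eps)$-spectral sparsifiers~\cite{ASR26}, and polynomial speedups for maximal matching~\cite{CKS26} and maximal independent set~\cite{CFZ26}. This paper concerns a basic problem of dynamic linear algebra for which its price was unknown.

\paragraph{Decremental Maximum Eigenvector.}
We are given a positive semidefinite (PSD) matrix $A_0\in\R^{n\times n}$ and an accuracy $\eps$. Nonzero vectors $v_1,\dots,v_T$ arrive online, with the promise that every matrix $A_t=A_{t-1}-v_tv_t^\top$ is PSD and nonzero. At each time $t$ we must have a number $\lambda_t$ and a unit vector $w_t$ with
\[
 (1-\eps)\|A_t\|\le\lambda_t\le\|A_t\|
 \qquad\text{and}\qquad
 w_t^\top A_tw_t\ge(1-\eps)\|A_t\|,
\]
where $\|\cdot\|$ is the spectral norm. We call such a pair \emph{valid}. The \emph{size} of the instance is $N=n+\nnz(A_0)+\sum_t\nnz(v_t)$. We put $\kappa=\|A_0\|/\|A_T\|$, and $O^*(\cdot)$ hides factors polynomial in $1/\eps$, $\log n$ and $\log(2\kappa)$.

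Adil and Saranurak~\cite[Theorem~1.2]{AS24} solved this problem in $O^*(N)$ total time against an oblivious adversary. They present it as a first step toward extending the deterministic algorithms for dynamic positive linear programs~\cite{BKS23} to semidefinite programs.

For adaptive adversaries they obtained partial evidence of hardness~\cite[Theorem~1.6]{AS24}. It rules out almost-linear time subject to two restrictions:
\begin{enumerate}
\item It assumes a new hypothesis, that certifying a matrix to be PSD by an accurate factorization takes $n^{2+\Omega(1)}$ time.
\item It covers only algorithms whose output has squared inner product at most $\mu/(n^2\|A_t\|)$ with each unit eigenvector of eigenvalue $\mu\le\|A_t\|/2$.
\end{enumerate}
Valid outputs need not have the second property, and those of their own algorithm do not. Their results thus give no separation. They left open whether the property can be dropped, and proposed the problem as a candidate for separating the two adversaries.

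\paragraph{Previous Separations.}
Beimel et al.~\cite{BKMNSS22} separated the adversaries for purpose-built problems under cryptographic assumptions. Bateni et al.~\cite{BEFHJMW23} did so for clustering, with an adversary that controls a distance oracle. The first separations for natural problems with explicit input are due to Bernstein, Bhattacharya, Fischer, Kiss and Saranurak~\cite{BBFKS25}, and both are conditional. Their bound for incremental maximal independent set assumes that Boolean Matrix Multiplication (BMM) is hard. Their bound for decremental maximal clique assumes the 3SUM or the APSP hypothesis, and these have since been refuted~\cite{AV26}.

\subsection{Our Results: Lower Bounds for Robust Algorithms}

\paragraph{An Unconditional Separation.}
An algorithm is \emph{explicit} if, at every time $t$, an output array holds $w_t$ or a nonzero multiple of it. For such algorithms we remove both restrictions above.

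\begin{theorem}\label{thm:uncond}
There is an absolute constant $\eps_0>0$ such that, for all integers $4\le h\le\sqrt N$, some adaptive adversary has the following properties. It generates an instance of size $O(N)$ with $\kappa=1$, in which each update has at most $h$ nonzeros. Every explicit algorithm with accuracy $\eps\le\eps_0$ spends $\Omega(Nh)$ time on each run in which its outputs are valid.

In particular, robust explicit algorithms need $\Omega(N^{3/2})$ total time.
\end{theorem}

The time per nonzero of the input is thus polylogarithmic against an oblivious adversary and $\Omega(\sqrt N)$ against an adaptive one. We know of no earlier unconditional polynomial separation in update time for a natural problem with explicit input. The bound applies in particular to deterministic algorithms.

\paragraph{Hardness When the Output Is Free.}
Theorem~\ref{thm:uncond} counts changes to the output, so one might hope to evade it with an implicit representation. An \emph{on-demand} algorithm may store anything it likes. It prints a valid pair only when asked, and it is not charged for the printing. Such an algorithm can still be made to multiply matrices.

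\begin{theorem}\label{thm:cond}
The following hold for robust on-demand algorithms and every constant $\delta>0$.
\begin{enumerate}
\item[(a)] Under the Combinatorial BMM hypothesis, no combinatorial\footnote{As usual, this informally means that fast matrix multiplication is not used.} algorithm has total time $O^*(N^{3/2-\delta})$.
\item[(b)] Fix $k\ge2$. Under the Rectangular BMM hypothesis, no algorithm handles up to $n^k$ updates in dimension up to $n$ in total time $O^*(n^{\omega(1,k,1)-\delta})$.
\end{enumerate}
\end{theorem}

The oblivious bound in the setting of (b) is $O^*(n^{k+1})$, so (b) is a separation whenever $\omega(1,k,1)>k+1$.

\paragraph{Where the Ideas Come From.}
Both proofs use the strategy of~\cite{BBFKS25}. The adversary records the current answer, destroys it with a cheap update, and repeats. An algorithm that owes only \emph{one} solution is thereby forced to exhaust \emph{all} of them, and its last answer certifies that none is left. In~\cite{BBFKS25} this finds every edge that lies in a triangle. Here it produces a basis of an entire eigenspace.

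The reduction of~\cite{AS24} also subtracts outputs repeatedly. It needs the extra property because the errors in successive outputs can point in the same direction and accumulate until the matrix is no longer PSD. We orthogonalize the outputs and leave slack in the matrix, which preserves the promise. The errors still accumulate, but only in a few directions, and further runs of the algorithm remove them.

\subsection{Matching Robust Algorithms}
Define the \emph{$h$-index} of an update sequence as the least integer $h\ge1$ such that at most $h$ updates have more than $h$ nonzeros. It is at most $\min\{n,\lceil\sqrt N\rceil\}$. The next theorem shows that all three lower bounds are tight, and that the $h$-index is the factor lost to adaptivity.

\begin{theorem}\label{thm:alg}
There are robust explicit algorithms with the following total times.
\begin{enumerate}
\item[(a)] $O^*(Nh)\le O^*(N^{3/2})$, where $h$ is the $h$-index. This algorithm is combinatorial.
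\item[(b)] $O^*(n^{\omega(1,k,1)+\delta})$ for up to $n^k$ updates, for any constants $k\ge1$ and $\delta>0$.
\end{enumerate}
\end{theorem}

The algorithm is a spectral counterpart of the decremental triangle algorithm in~\cite{BBFKS25}. It precomputes a \emph{balanced} set of answers, which the adversary cannot destroy without noticeably lowering a potential. Our potential is the trace of a power of the matrix, familiar from robust statistics~\cite{JLT20,DKPP22}. As a byproduct we get a short proof of the oblivious bound of~\cite{AS24}, in the same output model as Theorem~\ref{thm:uncond} (Remark~\ref{rem:obl}).

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and lists the facts we cite. Section~\ref{sec:hard} proves Theorems~\ref{thm:uncond} and~\ref{thm:cond}, and Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Section~\ref{sec:open} discusses what remains open.

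\section{Preliminaries}\label{sec:prelim}
For vectors, $\|\cdot\|$ is the Euclidean norm. We write $\|\cdot\|_F$ for the Frobenius norm, and $A\preceq B$ if $B-A$ is PSD. All projectors are orthogonal.

Arithmetic on reals, comparisons, square roots and Gaussian samples have unit cost. Total time includes initialization and reading the input. We assume $1/n\le\eps<1$ and $\log\kappa\le n$. A randomized algorithm must give only valid answers, and meet its time bound, with probability at least $1-1/n$.

\begin{fact}[Kashin~\cite{Kas77}]\label{fact:kashin}
There is a constant $c\in(0,1]$ such that, for every $h$, some subspace of $\R^h$ of dimension $\lfloor h/2\rfloor$ consists of vectors $x$ with $\|x\|_1\ge c\sqrt h\,\|x\|$.
\end{fact}

\begin{fact}\label{fact:gauss}
Let $Z$ be an $n\times r$ matrix of independent standard Gaussians.
\begin{enumerate}
\item[(a)] For a fixed matrix $B$, we have $\|BZ\|\le\|B\|_F+2\sqrt r\,\|B\|$ with probability at least $1-e^{-r/2}$.
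\item[(b)] For a fixed PSD matrix $M$, we have $\frac r2\Tr M\le\Tr(Z^\top MZ)\le2r\Tr M$ with probability at least $1-2ne^{-r/16}$.
\end{enumerate}
\end{fact}
Part (a) is Gordon's bound $\mathbb E\|BZ\|\le\|B\|_F+\sqrt r\|B\|$ combined with Gaussian concentration~\cite[Section~10]{HMT11}. For (b), diagonalize $M$ and apply the Chernoff bound to $n$ chi-squared variables with $r$ degrees of freedom.

\paragraph{Fine-Grained Complexity Hypotheses.}
Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. This function is symmetric and convex, and $\omega(a,b,c)\ge\omega(a,b,0)=a+b$; see~\cite{LR83}. Only Theorem~\ref{thm:cond} uses the following hypotheses. They refer to randomized algorithms in the model above.

\begin{hypothesis}[Combinatorial BMM]
For no $\delta>0$ does a combinatorial algorithm multiply two $n\times n$ Boolean matrices in $O(n^{3-\delta})$ time.
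\end{hypothesis}

\begin{hypothesis}[Rectangular BMM]
For no $k\ge1$ and $\delta>0$ does an algorithm multiply an $n\times n^k$ by an $n^k\times n$ Boolean matrix in $O(n^{\omega(1,k,1)-\delta})$ time.
\end{hypothesis}

The first hypothesis and the case $k=1$ of the second are used in~\cite{BBFKS25}. The best combinatorial bound we know of is $n^3/2^{\Omega(\sqrt{\log n})}$~\cite{CLW26}.

\section{Hardness against Adaptive Adversaries}\label{sec:hard}

\subsection{The Unconditional Lower Bound}
Our matrix has $h$ \emph{control} coordinates and about $N$ \emph{copy} coordinates. In a top eigenvector, the control part lies in a Kashin subspace and the copy part repeats it many times. The adversary can therefore invalidate an answer by touching only the control part, while the algorithm must rewrite a constant fraction of the copy part.

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
Let $c$ and $C_0\subseteq\R^h$ be the constant and the subspace from Fact~\ref{fact:kashin}, and set $\eps_0=c^2/256$. Let $q=\lceil N/h\rceil$ and $m=qh$. Let $B\in\R^{m\times h}$ repeat each coordinate $q$ times and divide by $\sqrt q$. Then $\|Bx\|=\|x\|$ and $\|Bx\|_1=\sqrt q\,\|x\|_1$, so
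\begin{equation}\label{eq:spread}
 \|Bx\|_1\ge c\sqrt m\,\|Bx\|\qquad\text{for all }x\in C_0.
\end{equation}

\medskip\noindent\emph{The Matrix.}
The adversary maintains a subspace $C_t\subseteq C_0$ with projector $P_t$. The current matrix is
\[
 A_t=I-\tfrac14M_t,\qquad M_t=\begin{pmatrix}2I-P_t&-B^\top\\-B&I\end{pmatrix}.
\]
For $w=(x,y)\in\R^h\times\R^m$ we have
\[
 w^\top M_tw=\|x-P_tx\|^2+\|y-Bx\|^2\in[0,3\|w\|^2].
\]
Hence $\frac14I\preceq A_t\preceq I$. If $C_t\ne\{0\}$, the vectors $(x,Bx)$ with $x\in C_t$ show that $\|A_t\|=1$.

\medskip\noindent\emph{The Adversary.}
Let $w_t=(x_t,y_t)$ be a valid output, normalized to unit length, and put $p_t=P_tx_t$. Validity gives $\|x_t-p_t\|^2+\|y_t-Bx_t\|^2\le4\eps$, and therefore
\begin{equation}\label{eq:close}
 \|y_t-Bp_t\|\le\|y_t-Bx_t\|+\|x_t-p_t\|\le\sqrt{8\eps}.
\end{equation}
So $w_t$ is within distance $\sqrt{12\eps}<1/4$ of $(p_t,Bp_t)$, a vector of norm $\sqrt2\,\|p_t\|$. It follows that $\|p_t\|\ge1/2$.

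The adversary issues the update $v_{t+1}=(p_t/(2\|p_t\|),\,0)$. The resulting matrix has the form above with $C_{t+1}=C_t\cap p_t^\perp$. It stops after $T=\lfloor h/2\rfloor-1$ updates, when $C_T$ has dimension one. Thus $\kappa=1$, and the size of the instance is $O(h^2+m)=O(N)$. By construction, $p_0,\dots,p_T$ are pairwise orthogonal vectors in $C_0$.

\medskip\noindent\emph{Any Two Outputs Differ in Many Positions.}
Take times $s\ne t$ and reals $a,b$, not both zero. Put $f=ay_s-by_t$ and $z=B(ap_s-bp_t)$. Orthogonality gives $\|z\|\ge\frac12\sqrt{a^2+b^2}$. By~\eqref{eq:close},
\[
 \|f-z\|\le(|a|+|b|)\sqrt{8\eps}\le8\sqrt\eps\,\|z\|\le\tfrac c2\|z\|.
\]
Hence $\|f\|\le\frac32\|z\|$. By~\eqref{eq:spread}, also $\|f\|_1\ge\|z\|_1-\sqrt m\,\|f-z\|\ge\frac c2\sqrt m\,\|z\|$. The Cauchy--Schwarz inequality now yields
\[
 \nnz(f)\ge\|f\|_1^2/\|f\|^2\ge c^2m/9.
\]
So, however the outputs are scaled, each update changes at least $c^2m/9$ entries of the output array. The total is $Tc^2m/9=\Omega(Nh)$.
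\end{proof}

\begin{remark}
The last step applies to every pair of times, and also to $b=0$. The bound therefore persists if the algorithm keeps several disjoint arrays, initially zero, and switches a pointer between them.

It also does not depend on infinite precision. Rounding the entries of $A_0$ and of the updates to $O(\log N)$ bits changes each $A_t$ by at most $1/N$ in norm. For large $N$ the rounded matrices are PSD, and an eigenvector of accuracy $\eps_0/2$ for them has accuracy $\eps_0$ for the exact ones.
\end{remark}

\subsection{The Reduction from Matrix Multiplication}
Let $\mathcal A$ be a robust on-demand algorithm. We assume for now that all its answers are valid, and account for failures at the end.

Fix $X,Y\in\{0,1\}^{d\times m}$ with $d\le m$, and suppose that the Gram matrix $XX^\top$ is known. We compute $XY^\top$ by iterative refinement. We keep an explicit estimate $H$, and load the unknown residual $E=XY^\top-H$ into $\mathcal A$ through a sequence of updates. Then we make $\mathcal A$ list the large singular directions of $E$.

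\begin{lemma}[One sweep]\label{lem:sweep}
Suppose we are given $H\in\R^{d\times d}$, a positive number $\rho\ge\|E\|$, and parameters $0<\zeta\le1/16$ and $\tau\ge16\zeta\rho$. With one run of $\mathcal A$ and $O(dm+d^3)$ further time, we can compute a matrix $H'$ and an integer $0\le s\le d$ such that:
\begin{enumerate}
\item[(i)] There are orthonormal systems $u_1,\dots,u_s$ and $u'_1,\dots,u'_s$ with $u_t^\top Eu'_t\ge\frac34\tau$ for all $t$.
\item[(ii)] $E-H'=F+R$ for some matrices with $\|F\|\le2\tau$ and $\|R\|_F^2\le13\zeta\rho^2s$.
\item[(iii)] $\|E-H'\|\le3\rho$.
\end{enumerate}
The run has dimension $2d$, accuracy $\eps=\zeta^2/2$, at most $m+2d$ updates and at most $d$ requests. Its $\kappa$ is polynomial in $m$, $1/\rho$ and $1/\zeta$.
\end{lemma}
\begin{proof}
Let $K=\rho/\zeta$, $\Lambda=K+2\rho$ and $\theta^2=dm/(\zeta\rho)$. Then $\|YY^\top\|/\theta^2\le\zeta\rho$. Initialize $\mathcal A$ with
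\[
 A_0=\begin{pmatrix}\Lambda I+\theta^2XX^\top&-H\\-H^\top&\Lambda I\end{pmatrix}.
\]
For each $j\le m$, issue the update $(\theta X_j,-Y_j/\theta)$ formed from the $j$-th columns, unless it is zero. From then on, the matrix will always have the form
\[
 A=\begin{pmatrix}\Lambda I-KP&E\\E^\top&\Lambda I-KP'-YY^\top/\theta^2\end{pmatrix},
\]
where $P$ and $P'$ are projectors of equal rank, initially zero.

Any such $A$ satisfies $\frac\rho2I\preceq A\preceq2KI$. All earlier matrices dominate $A$, so the PSD promise holds throughout. Moreover, $\eps\|A\|\le\zeta\rho$. The bound on $\kappa$ follows from $\|A_0\|\le\Lambda+\theta^2dm+dm+\rho$.

\medskip\noindent\emph{What an Answer Reveals.}
Suppose that $P$ has rank less than $d$. Let $F=(I-P)E(I-P')$ and $\mu=\|F\|\le\rho$. For a unit vector $w=(x,y)$, write
\[
 \bar x=(I-P)x,\qquad \bar y=(I-P')y,\qquad \eta^2=\|Px\|^2+\|P'y\|^2.
\]
Then $|x^\top Ey-\bar x^\top F\bar y|\le\rho(\|Px\|\|y\|+\|x\|\|P'y\|)\le\rho\eta$. Consequently,
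\begin{equation}\label{eq:form}
 w^\top Aw\le\Lambda+2\bar x^\top F\bar y+2\rho\eta-K\eta^2\le\Lambda+2\bar x^\top F\bar y+\zeta\rho.
\end{equation}
Since $2\|\bar x\|\|\bar y\|\le1$, this gives $\|A\|\le\Lambda+\mu+\zeta\rho$. Conversely, take unit vectors $u\in\ker P$ and $u'\in\ker P'$ with $u^\top Fu'=\mu$. The test vector $(u,u')/\sqrt2$ shows that $\|A\|\ge\Lambda+\mu-\zeta\rho$.

Now let $(\lambda,w)$ be a valid answer and put $\alpha=\lambda-\Lambda$. These two bounds and~\eqref{eq:form} imply
\begin{equation}\label{eq:answer}
 \mu-2\zeta\rho\le\alpha\le\mu+\zeta\rho
 \qquad\text{and}\qquad
 2\bar x^\top F\bar y\ge\mu-3\zeta\rho.
\end{equation}

\medskip\noindent\emph{The Adversary.}
In round $t=1,\dots,d$ we request an answer. There are two cases.
\begin{enumerate}
\item If $\alpha<\tau$, we stop. By~\eqref{eq:answer}, the answer certifies that $\|F\|\le2\tau$.
\item Otherwise $\mu-3\zeta\rho\ge\tau-4\zeta\rho\ge\frac34\tau>0$, so $\bar x$ and $\bar y$ are nonzero. We record $\alpha_t=\alpha$, $u_t=\bar x/\|\bar x\|$ and $u'_t=\bar y/\|\bar y\|$. Then we issue the updates $(\sqrt K\,u_t,0)$ and $(0,\sqrt K\,u'_t)$. They add $u_tu_t^\top$ to $P$ and $u'_tu_t'^\top$ to $P'$, and both remain projectors.
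\end{enumerate}
Let $s$ be the number of recorded triples, and return $H'=\sum_{t\le s}\alpha_tu_tu_t'^\top$. Each round costs $O(d^2)$ time outside $\mathcal A$. If $s=d$ then the final $F$ is zero, so it has norm at most $2\tau$ in all cases.

\medskip\noindent\emph{Correctness.}
Both recorded systems are orthonormal by construction. Let $\mu_t$ be the value of $\mu$ in round $t$, and let $b_t=u_t^\top Eu'_t$. From~\eqref{eq:answer} and $2\|\bar x\|\|\bar y\|\le1$ we get
\[
 \tfrac34\tau\le\mu_t-3\zeta\rho\le b_t\le\mu_t.
\]
This proves (i). Also $\|H'\|\le\rho+\zeta\rho\le2\rho$, which proves (iii).

For (ii), extend the two systems to orthonormal bases and write all matrices in these bases. In round $t$, the matrix $F$ is $E$ with its first $t-1$ rows and columns set to zero. Its $t$-th row has norm at most $\mu_t$ and has $b_t$ on the diagonal. So the entries of $E$ to the right of position $(t,t)$ have squared sum at most $\mu_t^2-b_t^2\le6\zeta\rho^2$. The same holds for the entries below $(t,t)$.

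Let $R=E-H'-F$ for the final $F$. Its only nonzero entries are the ones just bounded and the diagonal entries $b_t-\alpha_t$, for $t\le s$. Since $(b_t-\alpha_t)^2\le16\zeta^2\rho^2\le\zeta\rho^2$, we obtain $\|R\|_F^2\le13\zeta\rho^2s$.
\end{proof}

A sweep may well \emph{increase} the spectral norm of the residual, because the errors collected in $R$ can align. But $R$ has small Frobenius norm, so it is large in few directions. The next sweep is therefore much shorter.

\begin{lemma}[Halving the residual]\label{lem:halve}
Let $J=\lceil\sqrt{\log_2(2d)}\,\rceil$ and $\zeta=2^{-5J-8}$. Given $H$ and a positive $\sigma\ge\|XY^\top-H\|$, we can compute an estimate whose residual has norm at most $\sigma/2$ using $J+1$ sweeps.
\end{lemma}
\begin{proof}
For $j=0,\dots,J$, run a sweep with $\rho_j=3^j\sigma$ and $\tau_j=4^{j-J-1}\sigma$, and add its output to $H$. Property (iii) shows inductively that $\rho_j$ bounds the norm of the current residual. Also $\rho_j/\tau_j\le4^{J+1}\le1/(16\zeta)$. So Lemma~\ref{lem:sweep} applies each time. Let $s_j,F_j,R_j$ be the objects it provides for sweep $j$.

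Sweep $j+1$ works on the residual $F_j+R_j$. By (i), each of its $s_{j+1}$ pairs satisfies
\[
 u_t^\top R_ju'_t\ge\tfrac34\tau_{j+1}-\|F_j\|\ge3\tau_j-2\tau_j=\tau_j.
\]
The matrices $u_tu_t'^\top$ are orthonormal in the Frobenius inner product. Hence $s_{j+1}\tau_j^2\le\|R_j\|_F^2$, and (ii) gives
\[
 s_{j+1}\le13\zeta\cdot16^{J+1}s_j\le2^{-J}s_j.
\]
Thus $s_J\le2^{-J^2}d<1$, so $s_J=0$ and $R_J=0$. The final residual is $F_J$, whose norm is at most $2\tau_J=\sigma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Start from $H=0$ and $\sigma=dm$, and apply Lemma~\ref{lem:halve} until $\sigma\le1/4$. Every entry of $H$ is then within $1/4$ of the corresponding entry of $XY^\top$, which determines the Boolean product.

For $m=d^{O(1)}$ this takes $d^{o(1)}$ sweeps. Each run of $\mathcal A$ has size $O(dm)$, with $1/\eps=2^{O(\sqrt{\log d})}$ and $\kappa=m^{O(1)}$. So the factors hidden by $O^*$ are $d^{o(1)}$.

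To multiply an $n\times m$ by an $m\times n$ Boolean matrix, let $d=\lceil n^{1-\gamma}\rceil$ for a constant $0<\gamma\le1/4$. Split the rows of the first matrix and the columns of the second into $O(n^\gamma)$ blocks of $d$, padding with zeros. Compute the Gram matrix of each row block directly. Then apply the procedure above to all $O(n^{2\gamma})$ pairs of blocks. Each run of $\mathcal A$ fails with probability at most $1/d$, so all runs succeed with probability $1-o(1)$.

For (a), we may assume $\delta\le1/2$. Take $m=n$ and $\gamma=\delta/2$. Computing the Gram matrices naively takes $O(n^\gamma d^2n)=O(n^{3-\gamma})$ time. The sweeps take
\[
 n^{2\gamma+o(1)}\bigl(n^{3-2\delta}+dn+d^3\bigr)\le n^{3-\gamma+o(1)}
\]
time. No fast matrix multiplication is used, so the Combinatorial BMM hypothesis fails.

For (b), take $m=n^k$, and suppose that $\mathcal A$ has exponent $\beta<\omega(1,k,1)$. Since it reads its input, $\beta\ge k+1\ge3$. Each run has dimension at most $2n$ and at most $(2n)^k$ updates, so the sweeps take $n^{\beta+2\gamma+o(1)}$ time. Compute the Gram matrices by fast matrix multiplication. By convexity, this has exponent
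\[
 \gamma+\omega(1-\gamma,k,1-\gamma)\le(1-\gamma)\,\omega(1,k,1)+\gamma(k+1)<\omega(1,k,1).
\]
For small $\gamma$, both exponents are below $\omega(1,k,1)$, and the Rectangular BMM hypothesis fails.
\end{proof}

\section{Robust Decremental Maximum Eigenvector}\label{sec:alg}
The algorithm for Theorem~\ref{thm:alg} works in \emph{stages}. Each stage prepares many approximate eigenvectors and reports them one after another until the adversary has spoiled them all. Let $h\le n$ be an upper bound on the $h$-index. For a large absolute constant $C$, set
\[
 \ell=\lceil C\eps^{-1}\ln n\rceil,\qquad r=\lceil Ch(\ln n+\eps^{-1})\rceil,\qquad \Phi(A)=\Tr A^{2\ell+1}.
\]

\subsection{Computing a Balanced Set of Vectors}
Think of $\|A^\ell v\|^2$ as the \emph{value} of an update $v$. Lemma~\ref{lem:trace} will show that $\Phi$ drops by at least the total value of the updates. We want a set of vectors that no update can damage by much more than its value.

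\begin{lemma}\label{lem:balanced}
Let $A\ne0$ be PSD, let $Z$ be an $n\times r$ standard Gaussian matrix, and let $g_1,\dots,g_r$ be the columns of $A^\ell Z$. With probability $1-n^{-\Omega(C)}$, all of the following hold.
\begin{enumerate}
\item For every $i$, we have $g_i\ne0$ and $g_i^\top Ag_i\ge(1-\eps/2)\|A\|\|g_i\|^2$.
\item $\sum_ig_i^\top Ag_i\ge r\Phi(A)/2$.
\item Every $v$ with at most $h$ nonzeros satisfies $\sum_i\langle v,g_i\rangle^2\le9r\|A^\ell v\|^2$.
\item Every $v$ with $vv^\top\preceq A$ satisfies $\sum_i\langle v,g_i\rangle^2\le9r\|A^\ell v\|^2+9\Phi(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Property 1.} This is the usual analysis of the power method. Let $z$ be a column of $Z$, let $z_1$ be its component along a top eigenvector, and put $a=C/8$. With probability $1-O(n^{-a})$ we have $z_1^2\ge n^{-2a}$ and $\|z\|^2\le n^{a+1}$. In that case, the eigenvalues below $(1-\eps/4)\|A\|$ carry at most a fraction
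\[
 (1-\eps/4)^{2\ell}\|z\|^2/z_1^2\le n^{-C/2+3a+1}\le\eps/4
\]
of $\|A^\ell z\|^2$. So the Rayleigh quotient of $A^\ell z$ is at least $(1-\eps/4)^2\|A\|$. Take a union bound over the $r=O(Cn^2)$ columns.

\medskip\noindent\emph{Property 2.} Apply Fact~\ref{fact:gauss}(b) to $M=A^{2\ell+1}$.

\medskip\noindent\emph{Property 3.} Note that $\sum_i\langle v,g_i\rangle^2=\|Z^\top A^\ell v\|^2$. Fix a set of $h$ coordinates. For $v$ supported on this set, the vectors $A^\ell v$ lie in a subspace of dimension at most $h$. If $B$ is the projector onto it, Fact~\ref{fact:gauss}(a) gives $\|Z^\top B\|\le\sqrt h+2\sqrt r\le3\sqrt r$. The probability that this fails for some set is at most $n^he^{-r/2}$.

\medskip\noindent\emph{Property 4.} Let $S=A^{2\ell+1}$, $D=(rS+\Phi(A)I)^{1/2}$ and $B=S^{1/2}D^{-1}$. These matrices are symmetric and commute. We have $\|B\|\le r^{-1/2}$ and $\|B\|_F^2\le\Tr S/\Phi(A)=1$. So Fact~\ref{fact:gauss}(a) gives $\|Z^\top B\|\le3$.

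If $vv^\top\preceq A$, then $v=A^{1/2}x$ for some $x$ with $\|x\|\le1$. Hence $A^\ell v=S^{1/2}x=BDx$, and
\[
 \|Z^\top A^\ell v\|^2\le9\|Dx\|^2=9r\|A^\ell v\|^2+9\Phi(A)\|x\|^2.\qedhere
\]
\end{proof}

\subsection{The Algorithm}
Let $A$ denote the matrix at the start of a stage. The stage has three steps.
\begin{enumerate}
\item Draw a fresh $Z$, and compute the vectors $g_i$ of Lemma~\ref{lem:balanced} and the numbers $g_i^\top Ag_i$. Call $g_i$ \emph{alive} at time $t$ if $g_i^\top A_tg_i\ge(1-\eps/2)\,g_i^\top Ag_i$. Make $g_1$ the \emph{active} vector.
\item Report the active vector $g_i$, normalized, together with its current Rayleigh quotient. Maintain
\[
 g_i^\top A_tg_i=g_i^\top Ag_i-\sum_v\langle v,g_i\rangle^2,
\]
where $v$ ranges over the updates of this stage so far. After each update, while the active vector is dead, activate the next one and evaluate this sum for it.
\item When all $r$ vectors are dead, start a new stage before answering.
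\end{enumerate}

\subsection{Analysis}
A dead vector stays dead. By Property 1, an alive vector has Rayleigh quotient at least $(1-\eps/2)^2\|A\|\ge(1-\eps)\|A_t\|$, so every answer is valid. The main task is to bound the number of stages.

\begin{lemma}\label{lem:trace}
If $A'=A-\sum_vvv^\top$ is PSD, then $\Phi(A')\le\Phi(A)-\sum_v\|A^\ell v\|^2$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_n$ be an orthonormal eigenbasis of $A'$, with eigenvalues $\mu_j\ge0$. By Jensen's inequality and $A\succeq A'$, we have $u_j^\top A^{2\ell}u_j\ge(u_j^\top Au_j)^{2\ell}\ge\mu_j^{2\ell}$. Therefore
\[
 \Phi(A')\le\sum_j\mu_j\,u_j^\top A^{2\ell}u_j=\Tr(A'A^{2\ell})=\Phi(A)-\sum_vv^\top A^{2\ell}v.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stages}
Against any adaptive adversary, with probability at least $1-1/n$, there are $O(\eps^{-2}\log n\log(2\kappa))$ stages and the properties of Lemma~\ref{lem:balanced} hold in all of them.
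\end{lemma}
\begin{proof}
Consider a completed stage in which the properties hold. All its vectors are dead, and at most $h$ of its updates have more than $h$ nonzeros. Each update satisfies $vv^\top\preceq A$ by the PSD promise. Properties 2--4 give
\[
 \frac{\eps r}{4}\Phi(A)<\sum_v\sum_i\langle v,g_i\rangle^2\le9r\sum_v\|A^\ell v\|^2+9h\,\Phi(A).
\]
Since $9h\le\eps r/8$, the updates have total value at least $\eps\Phi(A)/72$. By Lemma~\ref{lem:trace}, the stage multiplies $\Phi$ by at most $1-\eps/72$. As $\Phi(A_0)/\Phi(A_T)\le n\kappa^{2\ell+1}$, this can happen only $O(\eps^{-2}\log n\log(2\kappa))$ times.

The matrix $Z$ is drawn after $A$ is determined, so each stage has the properties with probability $1-n^{-\Omega(C)}$ given the past. Properties 3 and 4 hold for all $v$ at once, so it does not matter how the adversary chooses its updates afterwards. A union bound over the first $O(\eps^{-2}\log n\log(2\kappa))\le n^{O(1)}$ stages finishes the proof.
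\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
There are $O^*(1)$ stages, so it suffices to bound the cost of one.

For (a), store $A_0$ and the list of updates. Multiplying a vector by $A$ then takes $O(N)$ time, so Step 1 takes $O(N\ell r)$ time. Each activation takes $O(N)$ time, including writing the output, and each update $v$ takes $O(\nnz(v))$ time. A stage thus costs $O^*(Nh)$.

If $h$ is not known, start with $h=1$. Whenever the $h$-index of the updates so far exceeds the guess, double the guess (up to $n$) and start a new stage. This adds $O(\log n)$ stages.

For (b), take $h=n$, so that $r=O^*(n)$. If $V$ has the past updates as its columns, then $AG=A_0G-V(V^\top G)$ for any matrix $G$. So Step 1 takes $O^*(n^{\omega(1,k,1)+\delta})$ time. Suppose that, whenever a vector is activated, its inner products with the earlier updates of the stage are already known. Then Step 2 takes $O^*(n^{k+1})$ time. We compute these inner products in batches.

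Let $W=\lceil n^{k-1}\rceil$. Place the events of the stage in order on a timeline, giving one slot to each update and $W$ slots to each activation. An activation takes place in the first of its slots. The timeline has $O^*(n^k)$ slots. On passing the midpoint of a dyadic interval of $2b$ slots, multiply the updates in its left half with the next $\lceil b/W\rceil$ vectors awaiting activation, and store the results. An update and a later activation lie in opposite halves of some dyadic interval, and the right half contains at most $\lceil b/W\rceil$ activations. So every inner product is ready in time.

There are $O^*(1)$ values of $b$. A value $b\le W$ costs $O^*(n^{k+1})$ in total. A value $b\ge n^k$ needs $O^*(1)$ products of shape $n^k\times n\times n$. For $b=n^{k-x}$ with $0\le x\le1$, the total cost has exponent
\[
 x+\omega(k-x,1,1-x)\le(1-x)\,\omega(k,1,1)+x(k+1)\le\omega(1,k,1),
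\]
by convexity and symmetry. Rounding $x$ to a multiple of $\delta/4$ leaves finitely many shapes and keeps the cost within $O^*(n^{\omega(1,k,1)+\delta})$.
\end{proof}

\begin{remark}[Oblivious adversaries]\label{rem:obl}
If the updates are fixed in advance, $r=\lceil C\ln n\rceil$ vectors suffice. Properties 1 and 2 hold as before. At the start of a stage, take the longest run of upcoming updates whose total value is at most $\eps\Phi(A)/8$. This run is independent of $Z$. Fact~\ref{fact:gauss}(b), applied to $M=\sum_vA^\ell vv^\top A^\ell$, gives $\sum_v\sum_i\langle v,g_i\rangle^2\le\eps r\Phi(A)/4$ with probability $1-n^{-\Omega(C)}$. By Property 2, some vector survives the run.

So each completed stage multiplies $\Phi$ by at most $1-\eps/8$. We obtain an explicit algorithm with total time $O^*(N)$, as in~\cite{AS24}.
\end{remark}

\section{Conclusion and Open Problems}\label{sec:open}
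For small constant $\eps$ and polynomially bounded $\kappa$, maintaining an explicit approximate maximum eigenvector takes $\tilde\Theta(N)$ total time against an oblivious adversary and $\tilde\Theta(N^{3/2})$ against an adaptive one. Two cases are not covered by our lower bounds.

\paragraph{Few Dense Updates.}
For $n$ dense updates in dimension $n$, Theorem~\ref{thm:alg}(b) gives exponent $\omega=\omega(1,1,1)$. We prove hardness in this regime only for combinatorial algorithms, because our adversary spends cubic time orthogonalizing the answers. Is the exponent $\omega$ optimal for general algorithms?

\paragraph{Coarser Approximations.}
Theorem~\ref{thm:uncond} needs a small constant $\eps$. Theorem~\ref{thm:cond} uses $\eps=n^{-o(1)}$, so it does not exclude on-demand algorithms that are fast for constant $\eps$ but exponential in $1/\eps$. We also do not know the robust complexity of approximating within a large constant factor.

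\subsection*{Related Separations}

\paragraph{Recourse.}
Gaps between the two adversaries in the number of output changes were known before; see the survey in~\cite{BBFKS25} and, for competitive recourse, \cite{FKLS26}. In the examples surveyed in~\cite{BBFKS25}, the gap is between sublinear and linear in the number of updates. As noted there, the time to read the updates hides such a gap. The recourse in Theorem~\ref{thm:uncond} is polynomially larger than the entire input, which is why it separates running times.

\paragraph{Feedback in Linear Algebra.}
Hardt and Woodruff~\cite{HW13} break low-dimensional linear sketches by learning a subspace one direction at a time. Their result concerns sketch size, whereas ours places no restriction on memory. Jiang, Peng and Weinstein~\cite{JPW23} use iterative refinement to prove hardness of fully dynamic least-squares regression at low accuracy. Our reduction refines iteratively as well, but it cannot choose the vectors on which it learns the matrix, and must work with those that the algorithm returns.

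\end{document}
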